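# Whittaker modules and simple smooth modules over the gap-$p$ Virasoro algebras at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify categories of Whittaker modules over the gap-$p$ Virasoro algebra with module categories of explicit Weyl algebras over polynomial rings. This determines all submodules, endomorphisms and simple quotients of the corresponding universal Whittaker modules. It also corrects the irreducibility criterion of Xu, Chen and Tan, which fails whenever at least two of the levels $\ell_1,\dots,\ell_{p-1}$ vanish. We then classify the simple smooth modules for every $p$ and every level. For $p\ge3$ a new invariant appears: a Puiseux series up to change of coordinate.

## 1. Introduction

### 1.1. Setting

Fix $p\ge2$ and put $\Gamma=\frac1p\mathbb Z\setminus\mathbb Z$. For $s\in\Gamma$, let $\bar s\in\{1,\dots,p-1\}$ be the residue of $ps$ modulo $p$. The gap-$p$ Virasoro algebra $\mathfrak g$ is spanned by the Virasoro algebra $\mathrm{Vir}=\langle L_n,C_0\rangle$, elements $I_s$ $(s\in\Gamma)$, and central elements $C_i=C_{p-i}$ $(0<i<p)$. The brackets are
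$$[L_k,L_n]=(k-n)L_{k+n}+\tfrac{k^3-k}{12}\delta_{k+n,0}C_0,\qquad [L_n,I_s]=-sI_{n+s},\qquad [I_s,I_{s'}]=s\delta_{s+s',0}C_{\bar s}.$$
Our $I_{n+i/p}$ is the $I_n^{(i)}$ of [XCT]. A module is *smooth* (or restricted) if each vector is killed by all $L_n$ and $I_s$ of sufficiently large index.

Throughout, $C_0$ and $C_i$ act on $\mathfrak g$-modules by fixed scalars $c$ and $\ell_i$. Put
$$Z=\{i:\ell_i=0\},\qquad J=\{i:\ell_i\ne0\},\qquad \Gamma_Z=\{s:\bar s\in Z\},\qquad \Gamma_J=\{s:\bar s\in J\}.$$

For $m\ge1$, let $\mathfrak g^{(m)}$ be spanned by the centre, the $L_n$ with $n\ge m$, and the $I_s$ with $s>0$. Let $\varphi$ be a character of $\mathfrak g^{(m)}$ with the given central values. Necessarily $\varphi(L_n)=0$ for $n>2m$ and $\varphi(I_s)=0$ for $s>m$. A *Whittaker vector of type $\varphi$* is a vector on which $\mathfrak g^{(m)}$ acts by $\varphi$. The universal Whittaker module is $M_\varphi=\operatorname{Ind}_{\mathfrak g^{(m)}}^{\mathfrak g}\mathbb C_\varphi$. Set
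$$\psi_n=\varphi(L_n)-\frac12\sum_{s\in\Gamma_J,\ 0<s<n}\frac{\varphi(I_s)\varphi(I_{n-s})}{\ell_{\bar s}}\qquad(n\ge m).$$
Thus $\psi_n=0$ for $n>2m$.

### 1.2. Previous results

For $\mathrm{Vir}$, Lü, Guo and Zhao [LGZ] determined when universal Whittaker modules are simple, and Mazorchuk and Zhao [MZ] classified the simple smooth modules.

For $p=2$, the Whittaker criterion is due to Gao, Ma and Zhao [GMZ]. The simple smooth modules were classified by Liu, Pei, Xia and Zhao [LPXZ] at level zero and by Tan, Yao and Zhao [TYZ] at nonzero level.

For general $p$, the main theorem of Xu, Chen and Tan [XCT, Theorem 3.13] states the following.

1. If $Z=\emptyset$, then $M_\varphi$ is simple if and only if $(\psi_{2m-1},\psi_{2m})\ne(0,0)$.
2. If $Z\neq\emptyset$, then $M_\varphi$ is simple if and only if $\varphi(I_{m-1+i/p})\ne0$ for all $i\in Z$.
3. A simple Whittaker module is the tensor product of a Fock module and a simple quotient of a universal Whittaker module of level zero.

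The quotients in (3) are not determined there. At level zero, Guo and Xu [GX] state that the simple smooth modules are the highest weight modules and certain induced modules.

**Statement (2) is false for $p\ge3$.** For example, take $p=3$, $m=1$ and level zero, with $a=\varphi(I_{1/3})$ and $b=\varphi(I_{2/3})$ both nonzero. Let $v$ generate $M_\varphi$ and put
$$v'=2aI_{-1/3}v-bI_{-2/3}v .$$
Then $(L_1-\varphi(L_1))v'=(\frac23ab-\frac23ab)v=0$. The other Whittaker conditions hold because the $I_s$ commute and $I_sv=0$ for $s>1$. So $v\mapsto v'$ defines a nonscalar endomorphism, and $M_\varphi$ is reducible by Schur's lemma.

The proof of (2) uses [GX, Theorem 3.4]. That theorem rests on [GX, Lemma 3.3(2)], which overlooks this cancellation between different residue classes. Corollary 6.3 below shows that for $p\ge3$ none of the induced modules of [GX] is simple.

### 1.3. New results on Whittaker modules

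Let $A_d$ be the $d$-th Weyl algebra, with $A_0=\mathbb C$. We attach an algebra $E$ to $\varphi$ in two cases.

**(a)** Suppose $\varphi(I_r)\ne0$ for some positive $r\in\Gamma_Z$. Take the largest such $r$ and put
$$E=A_{m-\lceil r\rceil}\otimes\mathbb C[\zeta_s:\ s\in\Gamma_Z,\ s<0,\ s\notin r+\mathbb Z].$$

**(b)** Suppose $Z=\emptyset$ and $\psi_n\neq0$ for some $n$. Take the largest such $n$ and put
$$E=\begin{cases}\mathbb C,& n=2m,\\ A_{m-(n+1)/2},& n\text{ odd},\\ A_{m-1-n/2}\otimes\mathbb C[\zeta],& n\text{ even},\ n<2m.\end{cases}$$

**Theorem A.** *In cases (a) and (b), the category of $\mathfrak g$-modules generated by Whittaker vectors of type $\varphi$ is closed under submodules. It is equivalent to the category of left $E$-modules, with $M_\varphi$ corresponding to $E$. In particular:*

- *the submodule lattice of $M_\varphi$ is the lattice of left ideals of $E$;*
- *$\operatorname{End}_{\mathfrak g}M_\varphi\cong E^{\mathrm{op}}$;*
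- *the simple Whittaker modules of type $\varphi$ are classified by a simple module over the Weyl factor of $E$ together with arbitrary complex values of the variables $\zeta$.*

**Corollary B.** *For arbitrary $\varphi$, the module $M_\varphi$ is simple if and only if either*

- *$Z=\emptyset$ and $(\psi_{2m-1},\psi_{2m})\neq(0,0)$, or*
- *$p$ is even, $Z=\{p/2\}$ and $\varphi(I_{m-1/2})\ne0$.*

Thus, when $|Z|\ge2$, the modules declared simple in (2) have a polynomial ring in infinitely many variables as endomorphism ring. They are not noetherian and have no simple submodule.

For $\varphi$ outside (a) and (b), Corollary 6.2 classifies the simple quotients of $M_\varphi$. We do not determine the whole submodule lattice in that case.

### 1.4. The classification of simple smooth modules

We use the following algebras.

- $\mathcal H$ is the Weyl algebra generated by the $I_s$, $s\in\Gamma_J$, with $[I_s,I_{s'}]=s\delta_{s+s',0}\ell_{\bar s}$.
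- $\mathcal O=\mathbb C[w^{\pm1},q_1,q_2,\dots]$, and $\mathcal D$ is generated by $\mathcal O$, $\partial_0=\partial/\partial w$ and the $\partial_j=\partial/\partial q_j$. A $\mathcal D$-module is *smooth* if each vector is killed by almost all $\partial_j$.
- $\mathrm{Vir}_{\ge n}=\langle L_j:j\ge n\rangle$ and $\mathfrak w_n=\mathrm{Vir}_{\ge0}/\mathrm{Vir}_{\ge n+1}$ for $n\ge0$.
- $\mathfrak k_\rho=\mathrm{Vir}_{\ge0}\ltimes\langle g_0,g_1,\dots\rangle$, where the $g_j$ commute, $[L_n,g_j]=(\rho+j-n)g_{j-n}$, and $g_j=0$ for $j<0$.

For $r\in\Gamma_Z$ put $\Lambda_r=\{r\}\cup\{s\in\Gamma_Z:s<r,\ s\notin r+\mathbb Z\}$. A *normal form of index $r$* is a series
$$f=\sum_{s\in\Lambda_r}f_st^{-s},\qquad f_s\in\mathbb C,\quad f_r\ne0.$$
Two normal forms are *equivalent* if they differ by $f_s\mapsto a^{ps}f_s$ for some $a\in\mathbb C^\times$. We fix one representative of each class.

Let $\gamma>0$ generate the subgroup of $\mathbb Q$ generated by $\{s:f_s\ne0\}$. Put
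$$f^{(i)}(z)=\sum_{\bar s=i}f_sz^{-s/\gamma},\qquad \mathcal R_f=\mathbb C[f^{(i)}:i\in Z]\subset\mathbb C((z)).$$
Call $f$ *special* if $r<0$, or if $r>0$ and the normalization of $\mathcal R_f$ is a polynomial ring in one variable. Put $\rho=\gamma$ in the first case and $\rho=-\gamma$ in the second.

**Theorem C.** *For all $p$, $c$ and $\ell$, the isomorphism classes of simple smooth $\mathfrak g$-modules are in bijection with the following pairs, where $N$ is taken up to isomorphism.*

1. *$(f,N)$, where $f$ is a nonspecial representative and $N$ is a simple smooth $\mathcal D\otimes\mathcal H$-module.*
2. *$(f,N)$, where $f$ is a special representative and $N$ is a simple smooth $U(\mathfrak k_\rho)\otimes\mathcal H$-module with $g_0N\ne0$.*
3. *$(n,N)$, where $n\ge1$ and $N$ is a simple smooth $U(\mathfrak w_n)\otimes\mathcal H$-module with $L_nN\neq0$.*
4. *$(h,N)$, where $h\in\mathbb C$ and $N$ is a simple smooth $\mathcal H$-module.*

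The modules are constructed explicitly in Sections 3 and 5. As in [MZ], the classification is a reduction to algebras of finite type. By Proposition 6.1, the data $N$ are simple modules over finite-rank (localized) Weyl algebras and finite-dimensional solvable Lie algebras.

When $|Z|=1$, every normal form is a special monomial. This is why the new invariant does not appear for $p=2$.

## 2. Reductions

### 2.1. General facts

We use Schur's lemma in Dixmier's form: a simple module of countable dimension over $\mathbb C$ has only scalar endomorphisms.

Call a functor *tight* if it is exact and fully faithful, preserves direct sums, and induces bijections on submodules. Schur's lemma and the density theorem give the following standard fact.

**(T)** If $\Delta$ is a simple module over an algebra $A$ of countable dimension, then $X\mapsto\Delta\otimes X$ is a tight functor from $A'$-modules to $A\otimes A'$-modules, for any algebra $A'$.

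An element $x\in A$ is *normal* if $xA=Ax$. On a simple module, a normal element acts by zero or bijectively.

**Lemma 2.1.** *Let a normal element $x\in A$ act bijectively on $N\ne0$. Suppose $0$ and $N$ are the only submodules stable under $x^{-1}$. Then the following are equivalent: $N$ is simple; $v\in xAv$ for some $v\neq0$; $N$ is cyclic.*

*Proof.* The first condition clearly implies the second. If $v\in xAv$, then $Av=xAv$ is stable under $x^{-1}$, so $N=Av$.

Finally, let $N=Av$ and $v'\ne0$. Each $x^{-k}Av'$ is a submodule, and their union is $N$ by hypothesis. So $N=x^{-k}Av'$ for some $k$, and $Av'=x^kN=N$. ∎

### 2.2. Removing the nonzero levels

We use the twisted Sugawara construction [XCT, Proposition 3.1]. On a smooth $\mathcal H$-module, the operators
$$S_n=\frac12\sum_{s\in\Gamma_J}\ell_{\bar s}^{-1}:\!I_sI_{n-s}\!:+\ \delta_{n,0}\sum_{j\in J}\frac{j(p-j)}{4p^2}$$
define a smooth Virasoro action of central charge $|J|$, with $[S_n,I_s]=-sI_{n+s}$ for $s\in\Gamma_J$. Normal ordering puts the larger index on the right.

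On a smooth $\mathfrak g$-module, the operators $L_n-S_n$ therefore commute with $\mathcal H$. They satisfy the Virasoro relations with central charge $c'=c-|J|$. Let $\mathfrak a=\langle I_s:s\in\Gamma_Z\rangle$, regarded as abelian, and let $\mathfrak s=\mathrm{Vir}\ltimes\mathfrak a$. We conclude:

> Smooth $\mathfrak g$-modules are the same as smooth $U(\mathfrak s)\otimes\mathcal H$-modules of central charge $c'$.

**From now on $L_n$ denotes the generator of $\mathfrak s$, and $C_0$ acts by $c'$.**

On a Whittaker vector, $S_n$ acts for $n\ge m$ by the sum subtracted in the definition of $\psi_n$. Let $M_\psi$ be the $\mathfrak s$-module generated by $v$ with relations
$$L_nv=\psi_nv\quad(n\ge m),\qquad I_sv=\varphi(I_s)v\quad(0<s\in\Gamma_Z).\tag{2.1}$$
Let $H_\varphi$ be the simple $\mathcal H$-module generated by a vector on which $I_s=\varphi(I_s)$ for $s>0$. The universal properties give
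$$M_\varphi\cong M_\psi\otimes H_\varphi,$$
as in [XCT, Proposition 3.12]. By (T), questions about $M_\varphi$ reduce to $M_\psi$.

### 2.3. Induction

Put $\mathfrak b=\mathrm{Vir}_{\ge0}\oplus\mathbb CC_0\oplus\mathfrak a$ and $\operatorname{Ind}=\operatorname{Ind}_{\mathfrak b}^{\mathfrak s}$. Note that $\mathfrak b$ contains *all* of $\mathfrak a$. Induction preserves smoothness, since smooth vectors form a submodule.

The next lemma is a variant of the simplicity argument in [MZ]. It applies in two situations:

- $\mathfrak t=\mathfrak a$, $T_s=I_s$ and $r\in\Gamma_Z$;
- $\mathfrak a=0$, $\mathfrak t=\mathrm{Vir}$, $T_s=L_s$ and $r$ is a positive integer.

**Lemma 2.2.** *Let $N$ be a $\mathfrak b$-module on which $T_r$ is injective and $T_s=0$ for $s>r$.*

1. *$N$ is the common kernel in $\operatorname{Ind}N$ of the $T_s$ with $s>r$.*
2. *If $S\subset\operatorname{Ind}N$ is a submodule and $T_r$ is injective on $N/(S\cap N)$, then $S=\operatorname{Ind}(S\cap N)$. In particular, every nonzero submodule meets $N$.*

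*Proof.* First, a product of $l$ homogeneous elements of $\mathfrak t$ of total degree at least $lr$ kills $N$, unless every factor has degree $r$. Indeed, some factor then has degree greater than $r$, and we move it to the right. Commutators arise only in the second situation. They give products of $l-1$ factors of total degree at least $lr>(l-1)r$, which kill $N$ by induction.

For partitions $\lambda$ and $\mu=(\mu_1,\dots,\mu_l)$, put $L_{-\lambda}=\prod L_{-\lambda_i}$ and $T_\mu=\prod T_{r+\mu_i}$. Move the factors of $L_{-\lambda}$ to the left in $T_\mu L_{-\lambda}$. The result is a sum of terms $L_{-\lambda'}P$. In each term, every part of $\lambda$ outside $\lambda'$ has been bracketed into one of the $l$ factors of $T_\mu$. So $P$ has degree $lr+|\mu|-|\lambda|+|\lambda'|$.

Suppose $(|\lambda|,\operatorname{length}\lambda)\le(|\mu|,l)$ lexicographically. By the first paragraph, $P$ kills $N$ unless $\lambda'$ is empty and, for each $i$, the parts bracketed into the $i$-th factor sum to $\mu_i$. This forces $\lambda=\mu$. Since $[T_{r+j},L_{-j}]$ is $(r+j)T_r$ or $(r+2j)T_r$, we get
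$$T_\mu L_{-\lambda}v=\delta_{\lambda\mu}\kappa_\mu T_r^{\,l}v\qquad(v\in N),\quad \kappa_\mu\ne0 .$$

Write a nonzero $y\in\operatorname{Ind}N$ as $\sum L_{-\lambda}v_\lambda$. Choose $\mu$ with $v_\mu\neq0$ and $(|\mu|,l)$ maximal. Then $T_\mu y=\kappa_\mu T_r^{\,l}v_\mu\neq0$, which proves (1). If $y\in S$, the hypothesis of (2) gives $v_\mu\in S\cap N$. Subtracting $L_{-\mu}v_\mu$ and repeating proves (2). ∎

Consequently, $\operatorname{Ind}N$ determines $r$ as the least index for which the $T_s$ with $s>r$ kill a nonzero vector. For fixed $r$, induction is fully faithful on such modules, and $\operatorname{Ind}N$ is simple if and only if $N$ is. All this remains true with a commuting action of $\mathcal H$.

## 3. Coordinates

Fix $r\in\Gamma_Z$. Put $x_s=I_s/s$ and
$$R=\mathbb C[x_r^{\pm1},\,x_s:s\in\Gamma_Z,\ s<r],\qquad F(t)=\sum_{s\le r}x_st^{-s}.$$
Set $x_s=0$ for $s>r$. Then $\operatorname{ad}L_n$ is a derivation of $R$ for $n\ge0$, and
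$$[L_n,F]=t^{n+1}F'.\tag{3.1}$$
Write $u=t(1+\sum_{j\ge1}q_jt^j)$. Rational powers of $u$ are defined by the binomial series.

**Lemma 3.1.** *There are unique $q_j,y_s\in R$ $(j\ge1,\ s\in\Lambda_r)$ such that*
$$F=\sum_{s\in\Lambda_r}y_su^{-s}.$$
*We have $y_r=x_r$, and $R$ is the polynomial ring in these elements with $y_r$ inverted. Moreover,*
$$[L_n,y_s]=-s\delta_{n,0}y_s,\qquad [L_n,u]=t^{n+1}u'-\delta_{n,0}u\qquad(n\ge0).\tag{3.2}$$
*If $r>0$, then $R_+=\mathbb C[x_r^{-1},x_s:0<s\le r]$ is generated by $y_r^{-1}$, the $y_s$ with $s>0$, and the $q_j$ with $j<r$.*

*Proof.* Regard $y_s$ and $q_j$ as indeterminates with *positions* $s$ and $r-j$. Each $s\le r$ in $\Gamma_Z$ is the position of exactly one of them.

Consider the coefficient of $t^{-s}$ in $\sum y_{s'}u^{-s'}$. Up to a polynomial in variables of larger position, it equals $y_s$ if $s\in\Lambda_r$, and $-ry_rq_j$ if $s=r-j$. So the substitution is triangular and invertible. This proves everything except (3.2).

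The derivations defined by the right sides of (3.2) send $F$ to $t^{n+1}F'$. By (3.1), they equal $\operatorname{ad}L_n$. ∎

For rational $\gamma>0$, define derivations of $\mathcal O$ by
$$\xi_0=\gamma w\partial_0+\sum_{j\ge1}jq_j\partial_j,\qquad \xi_n=\partial_n+\sum_{j\ge1}(j+1)q_j\partial_{n+j}\quad(n\ge1).$$
They act on $u$ as in (3.2). Hence $G=wu^\gamma$ satisfies
$$\xi_nG=t^{n+1}G'.\tag{3.3}$$
The coefficients of $G$ and $w^{-1}$ generate $\mathcal O$, so (3.3) gives $[\xi_k,\xi_n]=(k-n)\xi_{k+n}$.

**Lemma 3.2.** *On an $\mathcal O$-module, the formula $L_n=\xi_n$ gives a bijection between*

- *extensions to a smooth $\mathcal D$-module structure, and*
- *smooth actions of $\mathrm{Vir}_{\ge0}$ with $[L_n,a]=\xi_n(a)$ for $a\in\mathcal O$.*

*The bijection respects submodules and homomorphisms. A vector is killed by all $L_n$ with $n\ge j$ if and only if it is killed by all $\partial_n$ with $n\ge j$.*

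*Proof.* The matrix expressing the $\xi_n$ through the $\partial_n$ is triangular with invertible diagonal. Hence
$$\mathrm{Der}_j:=\prod_{n\ge j}\mathcal O\partial_n=\prod_{n\ge j}\mathcal O\xi_n .$$
Either family of operators thus extends to an $\mathcal O$-linear map $\xi\mapsto\nabla_\xi$ on $\mathrm{Der}_0$. It satisfies $[\nabla_\xi,a]=\xi(a)$, and each vector is killed by $\nabla(\mathrm{Der}_j)$ for large $j$.

The curvature $\Omega(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ is alternating and $\mathcal O$-bilinear. For fixed $\eta$ and $i$, we have $[\mathrm{Der}_j,\eta]\subset\mathrm{Der}_i$ when $j$ is large. So for fixed $\eta$ and $v$, we have $\Omega(\mathrm{Der}_j,\eta)v=0$ when $j$ is large.

Treating one argument at a time, we see that $\Omega$ vanishes on all pairs $(\partial_k,\partial_n)$ if and only if it vanishes on all pairs $(\xi_k,\xi_n)$. This gives the bijection. The other claims follow because all sums are finite on each vector. ∎

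Let $f$ be a normal form, with its associated $\gamma$, and let $N$ be a smooth $\mathcal D$-module. By (3.3) and Lemma 3.2, the formulas
$$\sum_{s\in\Gamma_Z}\frac{I_s}{s}\,t^{-s}\ \longmapsto\ \sum_sf_sw^{-s/\gamma}u^{-s}=\sum_{i\in Z}f^{(i)}(G),\qquad L_n\mapsto\xi_n\tag{3.4}$$
make $N$ a smooth $\mathfrak b$-module, which we denote $N_f$. On it, $y_s$ acts as $f_sw^{-s/\gamma}$.

## 4. Proof of Theorem A

The form of Theorem A is modelled on Skryabin's equivalence for finite $W$-algebras [Sk].

It suffices to construct a tight functor $\mathcal F$ from $E$-modules to $\mathfrak s$-modules with $\mathcal F(E)\cong M_\psi$. The essential image of $\mathcal F(-)\otimes H_\varphi$ is then closed under submodules and consists exactly of the quotients of direct sums of copies of $M_\varphi$.

Write $M_\psi=\operatorname{Ind}N_\psi$, where $N_\psi$ is the $\mathfrak b$-module generated by $v$ with relations (2.1).

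### 4.1. Case (a)

**Step 1: there is $\Phi\in\mathcal O$ with $\xi_n(\Phi)=\psi_n$ for all $n\ge m$.**

Factor $u=u_0\circ u_1$, where
$$u_0=t+\sum_{1\le j<m}q_jt^{j+1},\qquad u_1=t+\sum_{j\ge m}\epsilon_jt^{j+1},\qquad \epsilon_j\in\mathcal O.$$
For $n\ge m$, the derivation $\xi_n$ kills the coefficients of $u_0$. The chain rule then gives $\xi_nu_1=t^{n+1}u_1'$. Thus
$$\xi_n\epsilon_j=\delta_{nj}\quad(m\le j<2m),\qquad \xi_n\epsilon_{2m}=\delta_{n,2m}+(m+1)\delta_{nm}\epsilon_m .$$
So we may take
$$\Phi=\sum_{j=m}^{2m}\psi_j\epsilon_j-\frac{m+1}2\psi_{2m}\epsilon_m^2 .$$

**Step 2: a tight functor to $\mathfrak s$-modules.**

Put $k=\lceil r\rceil\le m$ and $K=\mathbb C[\zeta_s:s\in\Lambda_r,\ s<0]$. The character $\varphi$ defines a character of $R_+$. Denote its values on $q_j$ $(j<k)$ by $a_j$, and its values on $y_s$ $(s>0)$ by $\zeta_s$. Thus $\zeta_s$ is a scalar for $s>0$, and $\zeta_r\ne0$.

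Take $\gamma=1/p$. Let $\mathcal C$ be the category of smooth $\mathcal D\otimes K$-modules on which $w-1$ is locally nilpotent. Each of them is a $\mathfrak b$-module by
$$F\mapsto\sum_{s\in\Lambda_r}\zeta_sw^{-ps}u^{-s},\qquad L_n\mapsto\xi_n+\xi_n(\Phi),\tag{4.1}$$
with $x_s=0$ for $s>r$. On such a module
$$w^{\pm1}=(x_r/\zeta_r)^{\mp1/(pr)},\tag{4.2}$$
where the binomial series in $x_r/\zeta_r-1$ terminates on each vector.

Hence $\mathfrak b$-submodules and $\mathfrak b$-homomorphisms respect $w^{\pm1}$ and $x_r^{-1}$. They therefore respect $R$, and so the $q_j$ and the $\zeta_s=y_sw^{ps}$. By Lemma 3.2 they respect all of $\mathcal D\otimes K$.

Also, $x_r-\zeta_r$ is locally nilpotent, so $x_r$ is injective on every quotient. By Lemma 2.2, the action (4.1) followed by $\operatorname{Ind}$ is a tight functor on $\mathcal C$.

**Step 3: $N_\psi$ comes from $\mathcal C$.**

The ideal $\langle x_s:s>r\rangle$ of $\mathfrak b$ kills $v$, and hence kills $N_\psi$. Since $\operatorname{ad}x_r$ is locally nilpotent on $U(\mathfrak b)$, the operator $x_r-\zeta_r$ is locally nilpotent on $N_\psi$. So $R$ acts on $N_\psi$, and we can define $w$ by (4.2).

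Then $[L_n,w]=\delta_{n,0}w/p$. By (3.2), each $y_sw^{ps}$ commutes with $\mathfrak b$. For $s>0$ it acts on $v$, and hence everywhere, by the scalar $\zeta_s$. For $s<0$ we take it as the action of the variable $\zeta_s$.

Applying Lemma 3.2 to the operators $L_n-\xi_n(\Phi)$ makes $N_\psi$ an object of $\mathcal C$ whose $\mathfrak b$-action is (4.1).

**Step 4: identification of $N_\psi$.**

By Step 1, formula (4.2) and Lemmas 3.1 and 3.2, a vector in an object of $\mathcal C$ satisfies (2.1) if and only if
$$wv=v,\qquad q_jv=a_jv\quad(1\le j<k),\qquad \partial_jv=0\quad(j\ge m).\tag{4.3}$$

The pairs $q_j,\partial_j$ with $k\le j<m$ generate, together with $K$, the algebra $E$. Write $\mathcal D\otimes K=\mathcal D'\otimes E$, where $\mathcal D'$ involves the other variables. Let $\Delta$ be the cyclic $\mathcal D'$-module with relations (4.3).

As a vector space, $\Delta$ is the polynomial ring in $\partial_0,\dots,\partial_{k-1},q_m,q_{m+1},\dots$. The operators $w-1$, $q_j-a_j$ and $\partial_j$ from (4.3) act on it as the partial derivatives, up to sign. So $\Delta$ is simple, and $\Delta\otimes X$ lies in $\mathcal C$ for every $E$-module $X$.

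The objects $N_\psi$ and $\Delta\otimes E$ have the same universal property in $\mathcal C$, so they are isomorphic. By (T) and Step 2, $\mathcal F(X)=\operatorname{Ind}(\Delta\otimes X)$ is the required functor.

### 4.2. Case (b)

Here $N_\psi$ is a $\mathfrak w_n$-module on which $L_n-\psi_n$ is locally nilpotent. We use an explicit instance of the classical principle that localized enveloping algebras of algebraic solvable Lie algebras are built from Weyl algebras (see [Mc]).

Adjoin $w^{\pm1}$ to $U(\mathfrak w_n)$, with
$$L_n=\psi_nw^2,\qquad [L_i,w]=-\tfrac n2\delta_{i,0}w,$$
and call the result $\widetilde U$. Precisely, extend scalars in $U(\langle L_1,\dots,L_n\rangle)$ from the central subalgebra $\mathbb C[L_n]$ to $\mathbb C[w^{\pm1}]$, and then form the Ore extension by $L_0$.

As in (4.2), $\mathfrak w_n$-modules with $L_n-\psi_n$ locally nilpotent are the same as $\widetilde U$-modules with $w-1$ locally nilpotent.

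Put $e=\lceil n/2\rceil$. The subalgebra $Q=\mathbb C[w^{\pm1},L_e,\dots,L_{n-1}]$ is commutative and stable under every $\operatorname{ad}L_i$. The algebra $\widetilde U$ is a free left $Q$-module on the ordered monomials in $L_0,\dots,L_{e-1}$. Set $z_0=w$ and $z_j=L_{n-j}$ for $1\le j<e$.

If $n$ is odd, put $K=\mathbb C$. If $n=2e$, put $T=\sum_{j=e}^nL_jt^{-j-2}$ and choose $\sqrt T\in t^{-e-1}Q[[t]]$. The Virasoro relations give
$$[L_i,T]=t^{i+1}T'+2(i+1)t^iT+O(t^{-e-1}),$$
and therefore
$$[L_i,\sqrt T]=(t^{i+1}\sqrt T)'+O(1).$$
So $\zeta=\operatorname{Res}_t\sqrt T$ is central. It equals a unit times $L_e$ plus an element of $\mathbb C[z_0^{\pm1},z_1,\dots,z_{e-1}]$. Put $K=\mathbb C[\zeta]$. In both cases,
$$Q=K[z_0^{\pm1},z_1,\dots,z_{e-1}].$$

The matrix $([L_i,z_j])_{0\le i,j<e}$ is triangular. Its diagonal entries $-\frac n2w$ and $(2i-n)L_n$ are units. Hence $\bigoplus_{i<e}QL_i$ has a basis $D_i$ with $[D_i,z_j]=\delta_{ij}$.

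Each $[D_i,D_j]$ lies in $Q+\sum QD_l$ and commutes with all $z_l$, so it lies in $Q$. By the Jacobi identity, the form $\sum_{i<j}[D_i,D_j]\,dz_i\wedge dz_j$ is closed. Since $H^2_{\mathrm{dR}}(\mathbb C^\times\times\mathbb A^{e-1})=0$, it equals $d(\sum\alpha_i\,dz_i)$ with $\alpha_i\in Q$.

The elements $D_i-\alpha_i$ therefore commute. Filtering by degree in $L_0,\dots,L_{e-1}$ now gives
$$\widetilde U\cong\mathrm{Diff}(\mathbb C^\times\times\mathbb A^{e-1})\otimes K .$$

The module $N_\psi$ is the cyclic $\widetilde U$-module with relations $wv=v$ and $L_jv=\psi_jv$ for $m\le j<n$.

- If $n<2m$, these relations fix exactly $z_0,\dots,z_{n-m}$. There remain $K$ and $e-1-(n-m)=m-1-\lfloor n/2\rfloor$ Weyl pairs, which generate $E$.
- If $n=2m$, they fix all the $z_j$ and $\zeta$, and $E=\mathbb C$.

In either case $N_\psi=\Delta\otimes E$ with $\Delta$ simple, as in Step 4. By (T) and Lemma 2.2, the functor $X\mapsto\operatorname{Ind}(\Delta\otimes X)$ is tight. This proves Theorem A. ∎

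### 4.3. Proof of Corollary B

In cases (a) and (b), $M_\varphi$ is simple exactly when $E=\mathbb C$. In (b) this means $n\ge2m-1$. In (a) it means $\lceil r\rceil=m$ and $|Z|=1$. Since $Z$ is stable under $i\mapsto p-i$, the latter means $Z=\{p/2\}$.

Suppose neither case applies. If $Z\ne\emptyset$, then $\mathfrak aM_\psi$ is a nonzero submodule whose quotient is a nonzero Virasoro Whittaker module. If $Z=\emptyset$, then all $\psi_n$ vanish, and $M_\psi$ maps onto every Verma module of central charge $c'$. In both cases $M_\psi$ is reducible. ∎

## 5. Proof of Theorem C

The modules attached to the pairs of Theorem C are:

- $\operatorname{Ind}N_f$ in types (1) and (2);
- the Virasoro module induced from $N$ in type (3);
- $L(c',h)\otimes N$ in type (4), where $L(c',h)$ is the simple highest weight module.

In types (3) and (4), $\mathfrak a$ acts by zero. The $\mathcal D$-action needed in type (2) is given in Section 5.3.

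### 5.1. Extracting the normal form

**Lemma 5.1.** *Let $V$ be a simple $U(\mathfrak s)\otimes\mathcal H$-module on which every $I_s$ with $s\in\Gamma_Z$ is locally nilpotent. Then $\mathfrak aV=0$.*

*Proof.* Otherwise $\mathfrak aV=V$. Take $v\neq0$. Then $v=av$, where $a$ is an $\mathcal H$-linear combination of words in the $L_n$ and $I_s$ $(s\in\Gamma_Z)$, each containing at least one $I_s$. Choose $D>0$ bounding the sum of the absolute values of the indices in each word.

Expand $a^k$ and move all the $I_s$ to the right. This preserves their number and does not increase the sum of the absolute values of the indices. So each resulting word ends in $I_{s_1}\cdots I_{s_l}$ with $l\ge k$ and $\sum|s_i|\le Dk$.

At least $k/2$ of these factors have $|s_i|\le2D$. There are only finitely many such operators, and they commute and are locally nilpotent. Hence $v=a^kv=0$ for large $k$, a contradiction. ∎

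**Proposition 5.2.** *Every simple smooth module $V$ with $\mathfrak aV\ne0$ is isomorphic to $\operatorname{Ind}N_f$ for some representative $f$ and some simple smooth $\mathcal D\otimes\mathcal H$-module $N$. Both $f$ and the isomorphism class of $N$ are unique.*

*Proof.* For $r\in\Gamma_Z$, let $V^{(r)}$ be the common kernel of the $I_s$ with $r<s\in\Gamma_Z$. It is nonzero for large $r$.

Each $\operatorname{ad}I_s$ is locally nilpotent. So if $I_s$ kills a nonzero vector, it is locally nilpotent on $V$. By Lemma 5.1, there is therefore a least $r$ with $N=V^{(r)}\ne0$.

The space $N$ is stable under $\mathfrak b$ and $\mathcal H$, and $x_r$ is injective on it by minimality. By Lemma 2.2, the surjection $\operatorname{Ind}N\to V$ is an isomorphism and $N$ is simple. The normal element $x_r$ is then bijective, so $R$ acts on $N$.

By (3.2), the kernel and image of each $y_s$ are submodules. So $y_s$ is zero or bijective. Let $\gamma>0$ generate the group generated by those $s$ with $y_s\ne0$. Choose a Laurent monomial $w$ in these $y_s$ such that $[L_0,w]=\gamma w$.

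For $y_s\ne0$, the operator $y_sw^{s/\gamma}$ commutes with $\mathfrak b$ and $\mathcal H$, so it is a scalar $f_s$. Put $f_s=0$ otherwise. After rescaling $w$, the normal form $f$ is the chosen representative.

Now $\mathcal O$ acts on $N$, with $[L_n,a]=\xi_n(a)$. By Lemma 3.2, $N$ is a smooth $\mathcal D\otimes\mathcal H$-module with $\mathfrak b$-action (3.4). It is simple over $\mathcal D\otimes\mathcal H$ because it is simple over $U(\mathfrak b)\otimes\mathcal H$.

For uniqueness, $V$ determines $r$ and $N_f$ by Lemma 2.2. It therefore determines the operators $y_s$ and $q_j$, the number $\gamma$, and $w$ up to a scalar $a$. Replacing $w$ by $aw$ replaces $f_s$ by $a^{s/\gamma}f_s$. So the class of $f$ is determined.

Once $f$ is fixed we must have $a=1$, because the integers $s/\gamma$ with $f_s\neq0$ have greatest common divisor $1$. Lemma 3.2 then determines the $\mathcal D$-action. ∎

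### 5.2. The algebra generated by $\mathfrak a$

The converse of Proposition 5.2 needs care, because a $\mathfrak b$-submodule need not be stable under $x_r^{-1}$.

Fix $f$. Put $x=f_rw^{-r/\gamma}$, and let $B\subset\mathcal O$ be the image of $U(\mathfrak a)$ under (3.4). It is generated by the coefficients of the series $f^{(i)}(G)$, whose exponents lie in distinct classes modulo $\mathbb Z$.

By Lemma 3.1, $B[x^{-1}]$ contains the $q_j$, the $f_sw^{-s/\gamma}$ and $w^{\pm r/\gamma}$. Hence $B[x^{-1}]=\mathcal O$. Call an algebra $B\subset B'\subset\mathcal O$ *bounded* if $x^kB'\subset B$ for some $k$.

**Proposition 5.3.** *If $f$ is nonspecial, then $B=\mathcal O$. If $f$ is special, there are $g_0,g_1,\ldots\in\mathcal O$ such that:*

1. *$g_0=w^{\rho/\gamma}$, and $g_j-\rho g_0q_j\in\mathbb C[w^{\pm1},q_1,\dots,q_{j-1}]$ for $j\ge1$;*
2. *$\xi_ng_j=(\rho+j-n)g_{j-n}$;*
3. *$B\subset\mathbb C[g_0,g_1,\dots]$, and each $B[g_0,\dots,g_j]$ is bounded.*

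*Proof.* The compositum of two bounded algebras is bounded, so the union $B^*$ of all bounded algebras is an algebra. Let $\mathcal S$ be the algebra of those $\phi\in\mathbb C((z))$ for which $\phi(G)$ has coefficients in $B^*$.

Let $\overline{\mathcal R}$ be the $z$-adic closure of $\mathcal R_f$. For $\phi\in\overline{\mathcal R}$, the coefficients of $\phi(G)$ lie in $B$. For any $\phi\ne0$, the leading coefficient of $\phi(G)$ is a nonzero multiple of $w^{\operatorname{ord}\phi}$.

**Step 1.** *If $\eta\neq0$ and $\eta\phi^i\in\overline{\mathcal R}$ for all $i\ge0$, then $\phi\in\mathcal S$.*

This is the classical argument for almost integral power series. Write $\phi(G)=\sum_{j\ge0}a_jt^{e_j}$ with $e_0<e_1<\cdots$, and put $B_j=B[a_0,\dots,a_{j-1}]$. Let $\beta$ be the leading coefficient of $\eta(G)$. The series
$$\eta(G)\Big(\phi(G)-\sum_{l<j}a_lt^{e_l}\Big)^i$$
has coefficients in $B_j$, and one of them is $\beta a_j^i$. Thus $\beta B_{j+1}\subset B_j$. Since $\beta$ is a unit of $B[x^{-1}]$, some power of $x$ lies in $\beta B$. So every $B_j$ is bounded, by induction.

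**Step 2.** Put $b=|r|/\gamma$. *The only subfield of $\mathbb C((z))$ containing $\mathbb C((z^b))$ and $\mathcal R_f$ is $\mathbb C((z))$.*

By Galois theory such a field is $\mathbb C((z^d))$ for some $d$. The definition of $\gamma$ forces $d=1$.

**Step 3: the case $r<0$.**

Here $f^{(\bar r)}=f_rz^b$, so $\mathbb C[[z^b]]\subset\overline{\mathcal R}\subset\mathbb C[[z]]$. The ring $\overline{\mathcal R}[z^{-b}]$ is finite over $\mathbb C((z^b))$, hence a field. By Step 2 it is $\mathbb C((z))$.

Therefore $z^k\mathbb C[[z]]\subset\overline{\mathcal R}$ for some $k$, and Step 1 gives $z\in\mathcal S$. Define the $g_j$ by $G=\sum g_jt^{\gamma+j}$. Properties (1)–(3) follow from (3.3) and $f^{(i)}\in\mathbb C[[z]]$.

**Step 4: the special case with $r>0$.**

For any $f$ with $r>0$, the normalization $\widetilde{\mathcal R}$ of $\mathcal R_f$ is finite over $\mathcal R_f$. Step 1 therefore gives $\widetilde{\mathcal R}\subset\mathcal S$.

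Suppose $\widetilde{\mathcal R}=\mathbb C[\theta]$. Since $z^{-b}\in\mathbb C[\theta]$, the series $\theta$ has a pole. Step 2, applied to $\mathbb C((\theta^{-1}))$, shows that the pole is simple. So there is a unique generator of the form $\theta=z^{-1}+O(z)$.

Put $\varepsilon=\exp(2\pi\sqrt{-1}\,\gamma)$. The substitution $z\mapsto\varepsilon z$ rescales each $f^{(i)}$, so it preserves $\widetilde{\mathcal R}$. By uniqueness, $\theta(\varepsilon z)=\varepsilon^{-1}\theta(z)$. Hence $\theta$ involves only powers $z^k$ with $(k+1)\gamma\in\mathbb Z$.

We may therefore define the $g_j$ by $\theta(G)=\sum_{j\ge0}g_jt^{-\gamma+j}$. Properties (1)–(3) follow from (3.3), $\theta\in\mathcal S$ and $f^{(i)}\in\mathbb C[\theta]$.

**Step 5: the nonspecial case.**

It suffices to find a nonzero $\eta\in\mathcal S\cap z\mathbb C[[z]]$. The leading coefficient of $\eta(G)$ then puts a positive power of $w$ in a bounded algebra. Since $x=f_rw^{-b}$, that algebra contains $B[x^{-1}]=\mathcal O$. Thus $\mathcal O=x^k\mathcal O\subset B$.

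We may assume $\widetilde{\mathcal R}\cap z\mathbb C[[z]]=0$. We now argue as in the Krichever correspondence [Mu]. In each residue class modulo $b$ that occurs as a pole order, choose an element of least pole order. These elements generate $\widetilde{\mathcal R}$ as a module over $\mathbb C[z^{-b}]$. So $\widetilde{\mathcal R}$ is the coordinate ring of a smooth affine curve.

The valuation $\operatorname{ord}_z$ defines a point at infinity of this curve. It is the only one: by Riemann–Roch, a second would give a nonconstant element of $\widetilde{\mathcal R}\cap\mathbb C[[z]]$. Since $f$ is nonspecial, the complete curve has positive genus.

Take a nonzero holomorphic differential on it, and write it as $\sum a_j\,db_j$ with $a_j,b_j\in\widetilde{\mathcal R}$. Its expansion at infinity is $d\eta$ for some nonzero $\eta\in z\mathbb C[[z]]$. Then
$$\partial_t\,\eta(G)=\sum a_j(G)\,\partial_t\,b_j(G)$$
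has coefficients in $B^*$. Since $\eta(G)$ involves only positive powers of $t$, we get $\eta\in\mathcal S$. ∎

### 5.3. Types (1) and (2)

Let $N$ be a simple smooth $\mathcal D\otimes\mathcal H$-module. Let $A$ be the algebra of operators on $N$ generated by $B$, $\mathrm{Vir}_{\ge0}$ and $\mathcal H$. By Lemma 2.2 and Proposition 5.2, it remains to decide when $N$ is simple over $A$.

If $f$ is nonspecial, then $B=\mathcal O$. So $N$ is always simple over $A$, by Lemma 3.2. This gives type (1).

Let $f$ be special. By Proposition 5.3, $\mathcal O=\mathbb C[g_0^{\pm1},g_1,\dots]$ and $\mathfrak k_\rho$ acts on $N$. The element $g_0$ is normal in $U(\mathfrak k_\rho)$. By Lemma 3.2, the modules listed in type (2) are thus exactly the simple smooth $\mathcal D\otimes\mathcal H$-modules that remain simple over $U(\mathfrak k_\rho)\otimes\mathcal H$.

We claim that these are exactly the ones that are simple over $A$. One direction follows from $B\subset\mathbb C[g_0,g_1,\dots]$.

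Conversely, suppose $N$ is simple over $U(\mathfrak k_\rho)\otimes\mathcal H$, and let $v\ne0$. Then $v=xav$ for some $j$ and some $a$ in the algebra
$$A'=B[g_0,\dots,g_j]\,U(\mathrm{Vir}_{\ge0})\,\mathcal H .$$
The element $x$ is normal in $A'$, and boundedness gives $x^kA'\subset A$ for some $k$. Therefore
$$v=(xa)^{k+1}v\in x^{k+1}A'v\subset xAv .$$
An $A$-submodule stable under $x^{-1}$ is a $\mathcal D\otimes\mathcal H$-submodule. So Lemma 2.1 applies, and $N$ is simple over $A$.

### 5.4. Types (3) and (4)

Let $V$ be simple and smooth with $\mathfrak aV=0$. In this subsection $\operatorname{Ind}$ denotes induction to $\mathrm{Vir}$. Take the least $n\ge0$ for which the common kernel $N$ of the $L_j$ with $j>n$ is nonzero.

If $n\ge1$, then $L_n$ is injective on $N$. Lemma 2.2 gives $V\cong\operatorname{Ind}N$ with $N$ simple. Conversely, the normal element $L_n$ is bijective on any $N$ of type (3). So Lemma 2.2 gives the bijection for this type.

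Let $n=0$, and suppose first that $N$ is torsion-free over $\mathbb C[L_0]$. Take a nonzero $\sum L_{-\lambda}v_\lambda\in\operatorname{Ind}N$, and let $d$ be the largest $|\lambda|$ that occurs. Applying the positive monomials of degree $d$ gives the vectors
$$\sum_{|\lambda|=d}S_{\mu\lambda}(L_0)v_\lambda\in N,$$
where $(S_{\mu\lambda})$ is the Shapovalov matrix. For each fixed central charge, its determinant is a nonzero polynomial in the highest weight [KR, Lecture 8]. So these vectors are not all zero.

Thus every nonzero submodule of $\operatorname{Ind}N$ meets $N$, and $\operatorname{Ind}N\cong V$. Then $N$ is simple over $\mathbb C[L_0]\otimes\mathcal H$, so $L_0$ acts on it by a scalar. This contradicts torsion-freeness.

Hence $V$ contains a Virasoro highest weight vector $v$, of weight $h$ say. The maximal proper submodule of $U(\mathrm{Vir})v$ generates a submodule of $V$ in which the weight $h$ does not occur. That submodule must be zero. So $V$ is a quotient of $L(c',h)\otimes\mathcal H$, and (T) gives the bijection for type (4). This proves Theorem C. ∎

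## 6. Consequences

Let $\mathcal H_d\subset\mathcal H$ be generated by the $I_s$ with $|s|<d$. Let $\mathcal D_d\subset\mathcal D$ be the algebra of differential operators in $w,q_1,\dots,q_d$. Put $\mathfrak k_{\rho,d}=\mathfrak w_d\ltimes\langle g_0,\dots,g_d\rangle$, a solvable Lie algebra of dimension $2d+2$.

For $N$ as in Theorem C, let $N_d$ be the common kernel of the $I_s$ with $d<s\in\Gamma_J$ and, in types (1) and (2), of the $L_j$ with $j>d$. By smoothness, $N_d\ne0$ for large $d$.

**Proposition 6.1.** *In the four types, $N\mapsto N_d$ is a bijection from the modules with $N_d\neq0$ onto the simple modules over, respectively,*
$$\mathcal D_d\otimes\mathcal H_d,\qquad U(\mathfrak k_{\rho,d})\otimes\mathcal H_d,\qquad U(\mathfrak w_n)\otimes\mathcal H_d,\qquad\mathcal H_d .$$
*Here $g_0$ must act nontrivially in type (2), and $L_n$ must act nontrivially in type (3).*

*Proof.* In types (1), (3) and (4), the full algebra is the tensor product of the displayed algebra and a Weyl algebra. By Lemma 3.2, a nonzero vector of $N_d$ generates the simple polynomial module $P$ of that Weyl algebra. So (T) gives $N\cong P\otimes N_d$ and the bijection.

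In type (2) we have $U(\mathfrak k_{\rho,d})[g_0^{-1}]=\mathcal D_d$. Apply the type (1) decomposition to a simple smooth $\mathcal D\otimes\mathcal H$-module $N$ with $N_d\neq0$. By Proposition 5.3(1), it can be rewritten as
$$N=P'\otimes N_d,\qquad P'=\mathbb C[g_j,\,I_{-s}:j>d,\ d<s\in\Gamma_J].$$
For $0\ne v\in N_d$, the PBW theorem gives
$$U(\mathfrak k_\rho)\mathcal Hv=P'\otimes U(\mathfrak k_{\rho,d})\mathcal H_dv .$$
So $v$ generates $N$ if and only if it generates $N_d$. By Lemma 2.1 with $x=g_0$, one of these modules is simple if and only if the other is. ∎

The proofs of Theorem C and Proposition 6.1 also apply to $\mathfrak s$-modules, with $\mathcal H$ replaced by $\mathbb C$. This gives the simple Whittaker modules not covered by Theorem A.

**Corollary 6.2.** *Suppose $\varphi(I_s)=0$ for all positive $s\in\Gamma_Z$. The simple Whittaker modules of type $\varphi$ are the modules $V\otimes H_\varphi$, where $V$ is exactly one of the following.*

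1. *A simple Virasoro Whittaker module of type $(\psi_n)$, with $\mathfrak aV=0$. If some $\psi_n\ne0$, these correspond to the simple modules over the algebra $E$ of case (b). Otherwise they are the modules of type (4), and those of type (3) with $n<m$.*
2. *A module $\operatorname{Ind}N_f$, where $f$ has negative index and $N_{2m}$ is a simple $\mathfrak k_{\gamma,2m}$-module. Here $g_0N_{2m}\ne0$, and $N_{2m}$ contains a vector $v\ne0$ with $L_nv=\psi_nv$ for $m\le n\le2m$.*

*Proof.* By Section 2.2, we must find the simple quotients $V$ of $M_\psi$. The case $\mathfrak aV=0$ follows from Sections 4.2 and 5.4.

Otherwise $V=\operatorname{Ind}N_f$. Its index $r$ is negative, because a Whittaker vector $v$ is killed by all positive $I_s$. Let $s$ be the largest index with $I_sv\ne0$, if there is one.

If $s>r$, then $I_s$ is locally nilpotent on $V$. Each $I_s^jv$ still satisfies (2.1), because $[L_n,I_s]$ kills it for $n\geq m$. Replace $v$ by the last nonzero $I_s^jv$. After finitely many such steps $v$ lies in $N$, and hence in $N_{2m}$.

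Conversely, a vector as in (2) satisfies (2.1). ∎

**Corollary 6.3.** *If $|Z|\ge2$, no simple smooth $\mathfrak g$-module is induced from a graded subalgebra whose degrees are bounded below. In particular, for $p\ge3$ every module in [GX, Theorem 3.4] is reducible.*

*Proof.* By PBW, such an induced module is free over $\mathbb C[I_s:s\in\Gamma_Z,\ s<-d]$ for some $d$. If it were simple and smooth, it would be $\operatorname{Ind}N_f$ by Proposition 5.2.

There are $|Z|k+O(1)$ elements $I_s$ with $s\in\Gamma_Z$ and $-k\le s<-d$. By (3.4), they act on $N$ through $\mathbb C[w^{\pm1},q_j:j\le r+k]$, which has transcendence degree $k+O(1)$. For large $k$, some nonzero polynomial in them therefore kills $N$. This contradicts freeness. ∎

## References

Statement numbers in [GX] and [XCT] refer to the arXiv versions.

- **[GMZ]** D. Gao, Y. Ma, K. Zhao, *Non-weight modules over the mirror Heisenberg–Virasoro algebra*, Sci. China Math. 65 (2022), 2243–2254.
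- **[GX]** H. Guo, C. Xu, *Restricted modules for gap-$p$ Virasoro algebra and twisted modules for certain vertex algebras*, arXiv:2202.13342.
- **[KR]** V. Kac, A. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.
- **[LGZ]** R. Lü, X. Guo, K. Zhao, *Irreducible modules over the Virasoro algebra*, Doc. Math. 16 (2011), 709–721.
- **[LPXZ]** D. Liu, Y. Pei, L. Xia, K. Zhao, *Irreducible modules over the mirror Heisenberg–Virasoro algebra*, Commun. Contemp. Math. 24 (2022).
- **[Mc]** J. C. McConnell, *Representations of solvable Lie algebras and the Gelfand–Kirillov conjecture*, Proc. London Math. Soc. (3) 29 (1974), 453–484.
- **[Mu]** D. Mumford, *An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg–de Vries equation and related non-linear equations*, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977), 115–153.
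- **[MZ]** V. Mazorchuk, K. Zhao, *Simple Virasoro modules which are locally finite over a positive part*, Selecta Math. (N.S.) 20 (2014), 839–854.
- **[Sk]** S. Skryabin, appendix to A. Premet, *Special transverse slices and their enveloping algebras*, Adv. Math. 170 (2002), 1–55.
- **[TYZ]** H. Tan, Y. Yao, K. Zhao, *Simple restricted modules over the Heisenberg–Virasoro algebra as VOA modules*, arXiv:2110.05714.
- **[XCT]** C. Xu, F. Chen, S. Tan, *Non-weight modules over gap-$p$ Virasoro algebras*, arXiv:2505.15273.
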